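# Coherent liftings of twisted involutions to the torus normalizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be the torus normalizer in a semisimple or Kac–Moody group. We determine all liftings of the twisted involutions of the Weyl group to $N$ that are compatible with the rank one subgroups. The only obstructions occur in rank two. As a result, Lusztig's lifting of involutions extends from split reductive groups to quasi-split and Kac–Moody groups, and is given by explicit formulas. No computer calculation is used.

## Introduction

**0.1.** Fix a field $\mathbf k$ and a generalized Cartan matrix $(a_{st})$ indexed by a finite set $S$. Let $L$ be the free abelian group on the simple coroots $\check\alpha_s$. Let $\alpha_s$ be the linear form on $L$ with $\langle\check\alpha_t,\alpha_s\rangle=a_{ts}$. The reflections $s:y\mapsto y-\langle y,\alpha_s\rangle\check\alpha_s$ generate the Weyl group $W$. We write $|w|$ for the length of $w$ and $m_{st}$ for the order of $st$.

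Put $T=\mathbf k^*\otimes L$ and $y(c)=c\otimes y$. Let $N$ be the group generated by $T$ and elements $\dot s$ $(s\in S)$, subject to the braid relations and to
$$\dot s\tau\dot s^{-1}=s(\tau)\quad(\tau\in T),\qquad \dot s^2=\check\alpha_s(-1).$$
This is the torus normalizer of the simply connected split group attached to $(a_{st})$. The natural map $\kappa:N\to W$ has kernel $T$, and multiplying the $\dot s$ along reduced words gives a section $w\mapsto\dot w$; see [T1], [T2]. Put $T_s=\check\alpha_s(\mathbf k^*)$ and $N_s=\dot sT_s$.

Let $w\mapsto w^*$ be an automorphism of $(W,S)$ with square $1$. Put $S^*=\{s\in S;s^*=s\}$, and let $I=\{w\in W;w^*=w^{-1}\}$ be the set of twisted involutions. For $w\in I$ put
$$Z(w)=\{s\in S;\ s^*w=ws\},\qquad D(w)=\{s\in S;\ |ws|<|w|\}.$$

For $W$ finite and $*=1$, Lusztig [L1] lifted the involutions to elements of $N$ which the Frobenius map sends to their inverses. His lifts obey a recursion along simple reflections, and they are used in [L2] to construct Hecke modules. We study the general recursion of this kind.

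Suppose given $g_s\in N_s$ and $h_s\in N_{s^*}$ for $s\in S$, and $f_s\in N_s$ for $s\in S^*$. A *coherent lifting of type* $(f,g,h)$ is a family $n_w\in\kappa^{-1}(w)$, $w\in I$, such that

(i) $n_1=1$, and $n_s=f_s$ for $s\in S^*$;

(ii) $n_{s^*ws}=h_sn_wg_s$ if $s\notin Z(w)$ and $|ws|>|w|$;

(iii) $n_{ws}\in n_wN_s$ if $s\in Z(w)$.

Let $s\ne t$ be in $S$, and let $s_1,s_2,\dots$ be the sequence $s,t,s,\dots$. We call $(s,t)$ *critical* in the following two cases, in each of which we define an element $P(s,t)\in N$:

- $s,t\in S^*$ and $m_{st}=2j+1$; then $P(s,t)=h_{s_1}\cdots h_{s_j}f_{s_{j+1}}g_{s_j}\cdots g_{s_1}$.
- $t=s^*$ and $m_{st}=2j$; then $P(s,t)=h_{s_1}\cdots h_{s_j}g_{s_j}\cdots g_{s_1}$.

**Theorem 0.2.** *There is at most one coherent lifting of type $(f,g,h)$. It exists if and only if $P(s,t)=P(t,s)$ for every critical pair $(s,t)$.*

The proof uses only a few formal properties of $N$ and applies to every Coxeter group (see 1.1, 1.8). If $*$ preserves the Cartan matrix, the conditions are just
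$$h_sf_tg_s=h_tf_sg_t\quad(s,t\in S^*,\ m_{st}=3),\qquad h_s=g_{s^*}\quad(m_{ss^*}=2).$$

**0.3.** In the rest of the introduction, $*$ preserves the Cartan matrix, so it acts on $L$. For $w\in I$, the map $\theta_w=*\circ w$ is an involution of $L$. Let $\check R$ be the set of real coroots and put
$$\Phi_w=\{\beta\in\check R;\ \theta_w(\beta)=-\beta\}.$$
This is a finite root system (see 2.1). Let $\Phi_w^+$ be the set of its positive elements, and let $\operatorname{ht}_w$ be the height with respect to the simple roots of $\Phi_w^+$. Define
$$r_w=\sum_{\beta\in\Phi_w^+}(-1)^{\operatorname{ht}_w(\beta)-1}\beta\in L.$$

**Theorem 0.4.** *The map $w\mapsto r_w$ is the only map $I\to L$ such that*

*(i) $r_1=0$, and $r_s=\check\alpha_s$ for $s\in S^*$;*

*(ii) $r_{s^*ws}=s(r_w)$ for $s\notin Z(w)$;*

*(iii) for $s\in Z(w)$ there is an integer $(w:s)$ with $r_{ws}=r_w+(w:s)\check\alpha_s$.*

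*It has the following further properties.*

*(iv) $\theta_w(r_w)=-r_w$. For $s\in Z(w)$, the number $\langle r_w,\alpha_s\rangle$ is $-2(w:s)$ if $s\in D(w)$, and is $0$ otherwise.*

*(v) $(w:s)\in\{-1,0,1\}$. If $*=1$ and the Cartan matrix is symmetric, then $(w:s)\neq0$.*

Put $e_s=1$ for $s\in S^*$ and $e_s=0$ otherwise. A subset $S'\subset S^*$ is a *halving* if it contains exactly one of $s,t$ whenever $s,t\in S^*$ and $m_{st}=3$. Halvings exist when $W$ is finite, and the halvings of [L1] are halvings in this sense. For $S'\subset S^*$ put $\delta_s=1$ on $S'$, $\delta_s=-1$ on $S^*-S'$, and $\delta_s=0$ on $S-S^*$.

**Theorem 0.5.** *Let $S'\subset S^*$. A map $w\mapsto b_w$ from $I$ to $L/2L$ satisfying (i)–(iii) exists if and only if $S'$ is a halving, and it is then unique.*

*(i) $b_1=0$; $b_s=\check\alpha_s$ for $s\in S'$; $b_s=0$ for $s\in S^*-S'$.*

*(ii) $b_{s^*ws}=s(b_w)+e_s\check\alpha_s$ for $s\notin Z(w)$.*

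*(iii) $b_{ws}-b_w\in\{0,\check\alpha_s\}$ for $s\in Z(w)$.*

*This map has the following further properties.*

*(iv) $s(b_w)=b_w+((w:s)+e_s)\check\alpha_s$ for $s\in Z(w)$.*

*(v) Write $w=(z^*)^{-1}w_Jz$ as in 1.4(b), and let $z=s_1\cdots s_k$ be a reduced expression. Let $\mu_J$ be the rational combination of the $\check\alpha_s$, $s\in J$, with $\langle\mu_J,\alpha_s\rangle=\delta_s$ for all $s\in J$. Then $\mu_J+\frac12r_{w_J}\in L$ and*
$$b_w=z^{-1}\big(\mu_J+\tfrac12r_{w_J}\big)+\sum_{i=1}^ke_{s_i}\,s_k\cdots s_{i+1}(\check\alpha_{s_i})\mod 2L.$$

The criterion can fail in infinite type. For example, there is no halving in affine type $A_{2n}$ with $*=1$.

**0.6.** Let $\phi$ be an automorphism of $\mathbf k$. We define an automorphism of $N$, also called $\phi$, by
$$\phi(y(c))=y^*(\phi(c)),\qquad\phi(\dot s)=\dot s\ \ (s\in S^*),\qquad\phi(\dot s)=(\dot s^*)^{-1}\ \ (s\notin S^*).$$
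Here $\dot s^*$ is the generator of $N$ attached to $s^*$. The defining relations of $N$ are preserved, by 1.2(b). Put $\phi'(n)=\phi(n)^{-1}$.

Suppose that $W$ is finite. For $\mathbf k=\overline{\mathbf F}_q$ and $\phi(c)=c^q$, the map $\phi$ is the Frobenius map of the quasi-split form defined by $*$. For $\mathbf k=\mathbf C$ and $\phi(c)=\bar c$, it is the conjugation of the quasi-split real form. In both cases the usual pinning has been changed by a sign at one node of each pair $\{s,s^*\}$ with $s\ne s^*$.

**Theorem 0.7.** *(a) If $(n_w)$ is coherent of type $(f,g,h)$, then $(\phi'(n_w))$ is coherent of type $(\phi'f,\phi'h,\phi'g)$. If these two types agree, then $\phi(n_w)=n_w^{-1}$ for all $w\in I$.*

*(b) Let $S'$ be a halving and let $c\in\mathbf k^*$. The elements*
$$n_{w,c}=\dot w\,r_w(c)\,b_w(-1)\qquad(w\in I)$$
*form a coherent lifting with $h_s=\dot s^*$ and $g_s=\phi(h_s)^{-1}$. They satisfy $\phi'(n_{w,c})=n_{w,-\phi(c)}$. In particular, $\phi(n_{w,c})=n_{w,c}^{-1}$ when $\phi(c)=-c$.*

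*(c) If $\phi$ is the identity on $\mathbf k$, then $\phi(\dot wb_w(-1))\,\dot wb_w(-1)=r_w(-1)$.*

For a reductive group that is not simply connected, one takes the images of these elements under the map from the simply connected cover of the derived group.

**0.8.** For $W$ finite and $*=1$, Theorems 0.4, 0.5 and 0.7(b),(c) contain Theorems 0.2, 0.3 and 0.5 of [L1]. There $r_w$ is defined through Kostant's cascade [Ko] and checked type by type, and the existence of $b_w$ in the exceptional types rests on a computer calculation. Our proofs do not use these results.

Adrian [A] gave a short construction, for split reductive groups, of different lifts with $\phi(n)=n^{-1}$. They come from a section satisfying the braid relations, and they do not yield the maps $r$ and $b$. They form another case of Theorem 0.2 (see 3.6). Explicit cocycles with values in $N$ also occur, for quasi-split reductive groups, in the splitting invariant of Langlands and Shelstad [LS, §2].

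So the existence of some lift with $\phi(n)=n^{-1}$ is not what is at issue. What is new here, to our knowledge, is the classification 0.2, the construction of $r$ and $b$ for twisted involutions and in infinite type, and the formulas in 0.3 and 0.5(v).

Induction on twisted involutions through double cosets of rank two is taken from [L3]. Relations between reduced words of twisted involutions involve subgroups of rank up to four [HH]; we do not need them. The sum defining $r_w$ has the form $2\rho_n-2\rho_c$, familiar from real groups. Lemma 2.4 is a version of the known behaviour of gradings under Cayley transforms (compare [V]).

**0.9.** For $J\subset S$, we write $W_J$ for the subgroup generated by $J$, $w_J$ for its longest element when $W_J$ is finite, and $L_J=\sum_{s\in J}\mathbf Z\check\alpha_s$. Standard facts on Coxeter groups and real roots are taken from [B] and [Ka].

## 1. Coherent liftings

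**1.1.** In this section $(W,S)$ is any Coxeter system with $S$ finite, and $*$ is any automorphism of $(W,S)$ with square $1$. We are given a surjective homomorphism $\kappa:N\to W$ whose kernel $T$ is abelian and is the direct product of subgroups $T_s$, $s\in S$. We are also given elements $\dot s\in\kappa^{-1}(s)$. We assume:

(a) the $\dot s$ satisfy the braid relations, and $\dot s^2\in T_s$;

(b) $s(\tau)\tau^{-1}\in T_s$ for all $\tau\in T$;

(c) $w(T_s)=T_t$ whenever $w\in W$, $s,t\in S$ and $wsw^{-1}=t$.

Put $N_s=\dot sT_s$. Then $N_s^{-1}=N_s$ and $N_sN_s=T_s$. The definitions in 0.1 make sense in this setting.

The group $N$ of 0.1 satisfies these assumptions. So does $W\ltimes(A\otimes L)$ for any abelian group $A$, with $\dot s=s$ and $T_s=A\otimes\check\alpha_s$. In both cases (c) holds because $w(\check\alpha_s)=\pm\check\alpha_t$.

**Lemma 1.2.** *(a) If $n\in N$, $s,t\in S$ and $\kappa(n)s\kappa(n)^{-1}=t$, then $nN_sn^{-1}=N_t$.*

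*(b) Any family $g_s\in N_s$ $(s\in S)$ satisfies the braid relations. It therefore defines a section $w\mapsto g(w)$ of $\kappa$.*

*(c) For $K=\{s,t\}\subset S$, the subgroup $N_K$ generated by $N_s\cup N_t$ meets $T$ in $T_sT_t$.*

By 1.1(b),(c), both $T$ and $\dot s$ normalize $N_s$. So in (a) we may assume that $n=\dot w$ with $|ws|>|w|$. Then $ws=tw$ gives $\dot w\dot s=\dot t\dot w$, and (a) follows from 1.1(c).

Part (b) is known (for reductive groups see [A]); we recall an argument. Let $p=g_sg_t\cdots$ and $p'=g_tg_s\cdots$, each with $m_{st}<\infty$ factors. Write $p=g_sn$ and $p'=ng_u$ with $u\in\{s,t\}$. Then $\kappa(n)u\kappa(n)^{-1}=s$, so $p'p^{-1}\in N_sN_s=T_s$ by (a). By symmetry $p'p^{-1}\in T_t$. Hence $p=p'$.

For (c), the set $\bigcup_{w\in W_K}\dot wT_sT_t$ lies in $N_K$. By 1.1(a),(b) it is stable under right multiplication by $N_s$ and $N_t$. It therefore equals $N_K$. ∎

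**1.3.** For $w\in I$ and $s\in S$, put $w\bullet s=ws$ if $s\in Z(w)$, and $w\bullet s=s^*ws$ otherwise. Then $w\bullet s\in I$, $(w\bullet s)\bullet s=w$, and $|s^*w|=|ws|$. The difference $|w\bullet s|-|w|$ is $\pm1$ if $s\in Z(w)$ and $\pm2$ otherwise. It is negative exactly when $s\in D(w)$. (See [L3, 1.3].) Note also that $ws\in I$ if and only if $s\in Z(w)$.

We need Kilmoyer's description of double cosets, in the form given in [L3, 1.1, 1.2]. Let $w\in I$ and $K\subset D(w)$, so that $W_K$ is finite. Let $v$ be the shortest element of $\Omega=W_{K^*}wW_K$, and put $K_0=K\cap v^{-1}K^*v$. Then:

(a) $v\in I$ and $vK_0v^{-1}=K_0^*$.

(b) Each element of $\Omega$ is uniquely of the form $xvd$, with $d\in W_K$ and with $x\in W_{K^*}$ shortest in $xW_{K_0^*}$. Its length is $|x|+|v|+|d|$.

(c) The longest element of $\Omega$ is $w_{K^*}w_{K_0^*}vw_K$.

This longest element is $w$, since $w$ is shortened by every element of $K$ on the right and by every element of $K^*$ on the left.

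**Lemma 1.4.** *Let $w\in I$ and $D=D(w)$.*

*(a) If $wDw^{-1}=D^*$, then $w=w_D$ and $D^*=D$.*

*(b) There are $J=J^*\subset S$ and $z\in W$ such that $W_J$ is finite, $J\subset Z(w_J)$, $w=(z^*)^{-1}w_Jz$ and $|w|=|w_J|+2|z|$.*

(Compare [L1, 1.4].) In (a), write $w=vw_D$ with $v$ shortest in $wW_D$. Then $vDv^{-1}=D^*$, so $w=w_{D^*}v$, and the lengths add. Any $u\in S$ with $|vu|<|v|$ therefore lies in $D$, which the choice of $v$ excludes. Thus $v=1$, and (a) follows.

If $D\subset Z(w)$, then (a) gives (b) with $z=1$. Otherwise pick $s\in D-Z(w)$ and apply induction on length to $s^*ws$. ∎

**1.5.** Fix $w\in I$ with $w\neq1$. Suppose that $n_v\in\kappa^{-1}(v)$ has been defined for all $v\in I$ with $|v|<|w|$, and that 0.1(i)–(iii) hold among these elements. For $s\in D(w)$ we define a coset $X_s\subset\kappa^{-1}(w)$ of $T_s$:

- if $s\in Z(w)$, put $X_s=n_{ws}N_s$;
- if $s\notin Z(w)$, put $p_s=h_sn_{s^*ws}g_s$ and $X_s=p_sT_s$.

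The conditions relating $n_w$ to shorter elements are the following.

(a) *$n_w\in X_s$ for $s\in D(w)\cap Z(w)$; $n_w=p_s$ for $s\in D(w)-Z(w)$; and $n_w=f_s$ if $w=s\in S^*$.*

**Lemma 1.6.** *In the setting of 1.5, let $K=\{s,t\}\subset D(w)$ with $s\neq t$.*

*(a) If $wKw^{-1}=K^*$, then $X_s$ and $X_t$ lie in one coset of $T_sT_t$. In particular they meet.*

*(b) If $wKw^{-1}\ne K^*$ and $s\notin Z(w)$, then $p_s\in X_t$. If moreover $t\notin Z(w)$, then $p_s=p_t$.*

Let $\Omega,v,K_0$ be as in 1.3. We have $K_0=K$ if and only if $wKw^{-1}=K^*$, since either condition gives $\Omega=vW_K$ and $w=vw_K$.

*Case $K_0=K$.* By 1.2(a) we have $N_{K^*}n_v=n_vN_K$. Each $x\in\Omega\cap I$ other than $v$ has some $u\in K\cap D(x)$, and $x\bullet u\in\Omega$. Induction on length, using 0.1(ii),(iii), gives $n_x\in n_vN_K$ for all $x\in\Omega\cap I$ with $|x|<|w|$. Hence $X_s$ and $X_t$ lie in $n_vN_K\cap\kappa^{-1}(w)$. By 1.2(c) this is a coset of $T_sT_t$, which proves (a).

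*Case $K_0=\emptyset$.* Let $u_1\cdots u_m$ be either reduced word for $w_K$. By 1.3(b), each step of the sequence
$$v,\quad u_1^*vu_1,\quad u_2^*u_1^*vu_1u_2,\quad\dots,\quad w$$
raises the length by $2$. Thus $u_m\notin Z(w)$ and
$$p_{u_m}=h_{u_m}\cdots h_{u_1}\,n_v\,g_{u_1}\cdots g_{u_m}.$$
By 1.2(b), the right side is the same for both words. So neither $s$ nor $t$ is in $Z(w)$, and $p_s=p_t$.

*Case $K_0=\{u\}$.* Here $u\in Z(v)$ by 1.3(a). Write $w_K=ud=du'$, where $d=u_1\cdots u_{m-1}$ is reduced and $m=m_{st}$. Then $K=\{u',u_{m-1}\}$, and 1.3(c) gives $w=(d^*)^{-1}vud$.

For $d_i=u_1\cdots u_i$, the twisted involutions
$$(d_i^*)^{-1}vd_i\qquad\text{and}\qquad(d_i^*)^{-1}vud_i$$
have lengths $|v|+2i$ and $|v|+2i+1$, by 1.3(b). For $i=m-1$ they are $wu'$ and $w$. Hence $u'\in Z(w)$ and $u_{m-1}\notin Z(w)$.

Put $H=h_{u_{m-1}}\cdots h_{u_1}$ and $G=g_{u_1}\cdots g_{u_{m-1}}$. By 0.1(ii),
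$$n_{wu'}=Hn_vG,\qquad p_{u_{m-1}}=Hn_{vu}G.$$
Now $n_{vu}\in n_vN_u$ by 0.1(iii), and $N_uG=GN_{u'}$ by 1.2(a). Therefore $p_{u_{m-1}}\in n_{wu'}N_{u'}=X_{u'}$.

The last two cases prove (b). ∎

**1.7. Proof of Theorem 0.2.** Let $(s,t)$ be critical and $K=\{s,t\}$. Then 0.1(i),(ii) force $n_{w_K}=P(s,t)$, and also $n_{w_K}=P(t,s)$. So the condition of the theorem is necessary.

We show by induction on $|w|$ that 1.5(a) has at most one solution, and that it has one when the condition holds. Put $D=D(w)$.

Suppose first that $D\subset Z(w)$. Then $w=w_D$ by 1.4(a). If $D=\{s\}$, then $w=s\in S^*$, and the only solution is $f_s\in X_s$.

If $D$ has at least two elements, the cosets $X_s$ $(s\in D)$ meet pairwise, by 1.6(a). Choose a base point to identify $\kappa^{-1}(w)$ with $\prod_{u\in S}T_u$. On $X_s$ the $s$-coordinate is arbitrary and every other coordinate is constant. Given $u\in S$, the set $D-\{u\}$ is nonempty. The value of the $u$-coordinate on $X_s$ is the same for all $s\in D-\{u\}$, because any two of these cosets meet. These values define the unique point of $\bigcap_{s\in D}X_s$.

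Now suppose that there is some $s\in D-Z(w)$. We must take $n_w=p_s$. Let $t\in D-\{s\}$ and $K=\{s,t\}$. If $wKw^{-1}\neq K^*$, the requirement of 1.5(a) at $t$ holds by 1.6(b). Otherwise
$$wsw^{-1}=t^*,\qquad wtw^{-1}=s^*.$$
Then $t\notin Z(w)$, and we have to prove that $p_s=p_t$.

Assume that $D$ contains a third element $u$. By the last display, 1.6(b) applies to both $\{s,u\}$ and $\{t,u\}$. So $p_s$ and $p_t$ lie in $X_u$. Combining this with 1.6(a) for $K$, we get
$$p_s^{-1}p_t\in T_u\cap T_sT_t=\{1\}.$$

Assume finally that $D=K$. By 1.4(a), $w=w_K$ and $K^*=K$. The element $w_Ksw_K$ is $t$ for $m_{st}$ odd and is $s$ for $m_{st}$ even. As it equals $t^*$, the pair $(s,t)$ is critical. Then $p_s=P(s,t)$ and $p_t=P(t,s)$, and these agree by hypothesis. ∎

**1.8.** Let $(W,S)$ be any Coxeter system, with geometric representation $V$ and simple roots $\gamma_s$. Take $N=W\ltimes V$ and $T_s=\mathbf R\gamma_s$, with $g_s=s$, $h_s=s^*$, $f_s=s\cdot\gamma_s$.

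Let $K=\{s,t\}$ be critical. If $m_{st}$ is even, both $P(s,t)$ and $P(t,s)$ equal $w_K$. If $m_{st}$ is odd, both equal $w_K\cdot\gamma$, where $\gamma$ is the positive root of the reflection $w_K$. Hence, for every Coxeter group, there is a unique map $I\to V$ satisfying the analogues of 0.4(i)–(iii), with real coefficients in (iii).

## 2. The elements $r_w$

**2.1.** We return to the setting of 0.1 and 0.3. For $w\in I$ we have $\theta_{s^*ws}=s\theta_ws$, and $\theta_{ws}=\theta_ws$ when $s\in Z(w)$. The following three conditions are equivalent: $s\in Z(w)$; $\theta_w$ commutes with $s$; $\theta_w(\check\alpha_s)=\pm\check\alpha_s$. When they hold,

(a) *$\theta_w(\check\alpha_s)=\pm\check\alpha_s$ and $\langle\theta_w(y),\alpha_s\rangle=\pm\langle y,\alpha_s\rangle$ for $y\in L$, both signs being minus if $s\in D(w)$ and plus otherwise.*

Every element of $\Phi_w^+$ is made negative by $w$, so $\Phi_w$ is finite. The reflection in a coroot $\beta\in\Phi_w$ commutes with $\theta_w$, so it preserves $\Phi_w$. Thus $\Phi_w$ is a reduced root system in its real span, with positive system $\Phi_w^+$. The next two statements are twisted forms of [L1, 1.6].

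(b) *If $s\notin Z(w)$, then $s(\Phi_w^+)=\Phi_{s^*ws}^+$.*

Indeed, $s(\Phi_w)=\Phi_{s^*ws}$ and $\check\alpha_s\notin\Phi_w$, and $s$ permutes the positive coroots other than $\check\alpha_s$.

(c) *If $s\in Z(w)\cap D(w)$, then $\check\alpha_s$ is a simple root of $\Phi_w$, and $\Phi_{ws}=\{\beta\in\Phi_w;\langle\beta,\alpha_s\rangle=0\}$.*

The first claim holds because $\check\alpha_s$ is not a sum of two positive coroots. By (a) applied to $ws$, every $\beta\in\Phi_{ws}$ has $\langle\beta,\alpha_s\rangle=0$. Since $\theta_w$ and $\theta_{ws}$ agree on the kernel of $\alpha_s$, the second claim follows.

**2.2.** We rewrite Theorem 0.2 in coordinates. Let $A$ be an abelian group, written additively. Let $\xi_s,\eta_s\in A$ $(s\in S)$ and $c_s\in A$ $(s\in S^*)$. A *solution of type* $(c,\xi,\eta)$ is a map $w\mapsto\tau_w$ from $I$ to $A\otimes L$ such that

(i) $\tau_1=0$, and $\tau_s=c_s\check\alpha_s$ for $s\in S^*$;

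(ii) $\tau_{w'}=s(\tau_w)+\xi_s\check\alpha_s-\eta_s\theta_{w'}(\check\alpha_s)$ if $w'=s^*ws$ and $|w'|=|w|+2$;

(iii) $\tau_{ws}-\tau_w\in A\check\alpha_s$ if $s\in Z(w)$.

Let $N$ be $W\ltimes(A\otimes L)$, or let $A=\mathbf k^*$ and let $N$ be as in 0.1. Put
$$f_s=\dot s\cdot c_s\check\alpha_s,\qquad g_s=\dot s\cdot\xi_s\check\alpha_s,\qquad h_s=\dot s^*\cdot\eta_s\check\alpha_{s^*}.$$

(a) *The family $n_w=\dot w\tau_w$ is coherent of type $(f,g,h)$ if and only if $\tau$ is a solution of type $(c,\xi,\eta)$.*

To compare the conditions (ii), write $h_s=(-\eta_s\check\alpha_{s^*})\cdot\dot s^*$, and use $\dot s^*\dot w\dot s=\dot w'$ and $w'^{-1}(\check\alpha_{s^*})=\theta_{w'}(\check\alpha_s)$. To compare the conditions (iii), use 1.1(a),(b). The conditions (i) are the same.

(b) *There is at most one solution of type $(c,\xi,\eta)$. It exists if and only if*
$$\xi_s=\eta_{s^*}\ \text{ whenever }m_{ss^*}=2,\qquad c_t+\xi_s=c_s+\eta_t\ \text{ whenever }s,t\in S^*,\ m_{st}=3.$$

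Since $a_{ss^*}=a_{s^*s}$, the only critical pairs are those in this display. If $t=s^*$ and $m_{st}=2$, the $T$-component of $P(s,t)$ is $\xi_s\check\alpha_s+\eta_s\check\alpha_t$. If $s,t\in S^*$ and $m_{st}=3$, it is $(c_t+\xi_s)\check\alpha_s+(c_t+\eta_s)\check\alpha_t$. So (b) follows from (a) and Theorem 0.2.

(c) *If $\tau$ is a solution of type $(c,\xi,\eta)$, then $w\mapsto-\theta_w(\tau_w)$ is a solution of type $(c,\eta,\xi)$.*

For (ii), apply $-\theta_{w'}=-s\theta_ws$ to the given equation. For (i) and (iii), use 2.1(a).

**2.3.** In 2.3–2.6, $\Phi$ is a finite reduced root system with positive system $\Phi^+$, height function $\operatorname{ht}$ and an invariant inner product. Put $[\gamma,\beta]=2(\gamma,\beta)/(\beta,\beta)$ and
$$r(\Phi)=\sum_{\beta\in\Phi^+}(-1)^{\operatorname{ht}(\beta)-1}\beta.$$
For a simple root $\alpha$, let $\Phi^\alpha$ be the system of roots orthogonal to $\alpha$. It has positive system $\Phi^\alpha\cap\Phi^+$ and its own height function $\operatorname{ht}^\alpha$. Put $\nu(\Phi,\alpha)=\frac12[r(\Phi),\alpha]$.

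**Lemma 2.4.** *For $\gamma\in\Phi^\alpha\cap\Phi^+$, the integer $\operatorname{ht}(\gamma)-\operatorname{ht}^\alpha(\gamma)$ is odd if and only if $\gamma+\alpha\in\Phi$.*

We have $2\operatorname{ht}(\gamma)=\sum_{\beta\in\Phi^+}[\gamma,\beta]$, and likewise in $\Phi^\alpha$. The reflection $s_\alpha$ permutes $\Phi^+-\{\alpha\}$, preserves $[\gamma,\beta]$ and changes the sign of $(\beta,\alpha)$. As $[\gamma,\alpha]=0$, we obtain
$$\operatorname{ht}(\gamma)-\operatorname{ht}^\alpha(\gamma)=\sum_{\beta\in\Phi^+;\ (\beta,\alpha)>0}[\gamma,\beta].$$
Modulo $2$ this is the cardinality of $E\cap\Phi^+$, where
$$E=\{\beta\in\Phi;\ (\beta,\alpha)>0,\ [\gamma,\beta]\text{ odd}\}.$$

The involution $-s_\alpha$ preserves $E$. It exchanges the positive and negative roots of $E$, and it also changes the sign of $(\beta,\gamma)$. So $E\cap\Phi^+$ has as many elements as $E'=\{\beta\in E;(\beta,\gamma)>0\}$.

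The involution $-s_\alpha s_\gamma$ preserves $E'$. Its fixed points are the elements of $E'$ in the plane spanned by $\alpha$ and $\gamma$. It remains to count these, according to the type of the root system in that plane.

- In type $A_1\times A_1$ there are none.
- In type $B_2$ with $\alpha,\gamma$ long, the only root strictly between $\alpha$ and $\gamma$ is $\beta=(\alpha+\gamma)/2$. It has $[\gamma,\beta]=2$, so there are none.
- In type $B_2$ with $\alpha,\gamma$ short, the only such root is $\beta=\alpha+\gamma$. It has $[\gamma,\beta]=1$, so there is one.
- In type $G_2$ there are two such roots, both with $[\gamma,\beta]$ odd.

The count is odd only in the third case, which is also the only case with $\alpha+\gamma\in\Phi$. ∎

**Lemma 2.5.** *The number $\nu(\Phi,\alpha)$ is an integer, and $r(\Phi)=r(\Phi^\alpha)+\nu(\Phi,\alpha)\alpha$.*

The set $\Phi^+-\{\alpha\}$ is a union of $\alpha$-strings. Along a string the roots are congruent modulo $\mathbf Z\alpha$, and their signs in $r(\Phi)$ alternate. So strings with two or four roots contribute $0$ modulo $\mathbf Z\alpha$.

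The strings with one or three roots correspond bijectively to their middle roots $\gamma\in\Phi^\alpha\cap\Phi^+$. Modulo $\mathbf Z\alpha$, such a string contributes $(-1)^{\operatorname{ht}(\gamma)-1}\gamma$ if it has one root, and the negative of this if it has three. By 2.4, the contribution is $(-1)^{\operatorname{ht}^\alpha(\gamma)-1}\gamma$ in both cases.

Thus $r(\Phi)-r(\Phi^\alpha)\in\mathbf Z\alpha$. Pairing with $\alpha$ gives the coefficient. ∎

**Lemma 2.6.** *We have $\nu(\Phi,\alpha)\in\{-1,0,1\}$. If $\Phi$ is simply laced and its Weyl group contains $-1$, then $\nu(\Phi,\alpha)\neq0$.*

Let $\alpha'$ be another simple root. We first prove two rules.

(a) *If $(\alpha,\alpha')=0$, then $\nu(\Phi,\alpha)=\nu(\Phi^{\alpha'},\alpha)$.*

Here $\alpha$ is simple in $\Phi^{\alpha'}$, and the equality follows from 2.5 applied to $\alpha'$.

(b) *If $\alpha,\alpha'$ are joined by a simple edge, then $\nu(\Phi,\alpha)=-\nu(\Phi,\alpha')$.*

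The roots of even height form a root system $\Phi_0$, and $\alpha+\alpha'$ is simple in $\Phi_0$ because it has height $2$. Let $\sigma$ and $\sigma_0$ be the sums of the positive roots of $\Phi$ and $\Phi_0$, so that $r(\Phi)=\sigma-2\sigma_0$. The roots $\alpha,\alpha',\alpha+\alpha'$ have equal length. Hence
$$[r(\Phi),\alpha]+[r(\Phi),\alpha']=[\sigma,\alpha]+[\sigma,\alpha']-2[\sigma_0,\alpha+\alpha']=2+2-4=0.$$

We now use induction on the rank. If some simple root is orthogonal to $\alpha$, then (a) lowers the rank. Otherwise the Dynkin diagram is a star with centre $\alpha$. If the rank is at least $3$, this star has a simple edge $\{\alpha,\alpha'\}$, and $\alpha'$ is orthogonal to a third simple root. Then (b) followed by (a) lowers the rank.

We are left with irreducible systems of rank at most $2$. In the last two rows below, $\alpha_1$ is the short simple root.

| type | $r(\Phi)$ | values of $\nu$ |
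|---|---|---|
| $A_1$ | $\alpha_1$ | $1$ |
| $A_2$ | $0$ | $0,\ 0$ |
| $B_2$ | $2\alpha_1+\alpha_2$ | $1,\ 0$ |
| $G_2$ | $2\alpha_1+2\alpha_2$ | $-1,\ 1$ |

This proves the first assertion.

The hypotheses of the second assertion pass from $\Phi$ to $\Phi^{\alpha'}$. Indeed, $-s_{\alpha'}$ fixes $\alpha'$, so it lies in the Weyl group of $\Phi^{\alpha'}$, where it acts as $-1$. Among the four types in the table, only $A_1$ satisfies these hypotheses. ∎

**2.7. Proof of Theorem 0.4.** By definition $r_w=r(\Phi_w)$. We have $\Phi_1=\emptyset$ and $\Phi_s=\{\pm\check\alpha_s\}$ for $s\in S^*$, which gives (i). Property (ii) follows from 2.1(b).

For $s\in Z(w)\cap D(w)$, 2.1(c) and 2.5 give (iii) with
$$(w:s)=-\nu(\Phi_w,\check\alpha_s)=-\tfrac12\langle r_w,\alpha_s\rangle.$$
The case $s\notin D(w)$ of (iii) follows on exchanging $w$ and $ws$. Thus $r$ is the solution of type $(1,0,0)$ with $A=\mathbf Z$, and it is unique by 2.2(b).

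The equality $\theta_w(r_w)=-r_w$ is clear from the definition. Together with 2.1(a) and the last display, it gives (iv).

The first part of (v) is 2.6. For the second part, let $J$ be as in 1.4(b). By 2.1(b), $\Phi_w$ is isomorphic to $\Phi_{w_J}$. Since $\theta_{w_J}=-1$ on $L_J$, the system $\Phi_{w_J}$ is the coroot system of $W_J$. If $*=1$ and the Cartan matrix is symmetric, this system is simply laced and $w_J$ acts on it as $-1$. So 2.6 applies. ∎

**2.8.** Suppose that $W$ is finite and contains $-1$, and take $*=1$. Comparing Theorem 0.4 with [L1, 0.2, 1.8] and using uniqueness, we obtain an identity for Kostant's cascade $\mathcal E$:
$$\sum_{\alpha\in\mathcal E}\check\alpha=\sum_{\beta\in\check R^+}(-1)^{\operatorname{ht}(\beta)-1}\beta.$$
Half of the left side is the cascade element studied by Panyushev [P].

In the twisted case the cascade gives the wrong element. In type $A_3$ with $*\ne1$ we have $\Phi_{w_S}=\check R$ and $r_{w_S}=\check\alpha_1+\check\alpha_3$, whereas the cascade sum is $\check\alpha_1+2\check\alpha_2+\check\alpha_3$.

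In type $D_4$ with $*=1$ we have $r_{w_S}=2\sum_s\check\alpha_s$, so 0.4(iv) gives $(w_S:s)=1$ at the branch node. This agrees with [L1, 1.10]. The rule printed in 1.17 of the 2017 preprint of [L1] gives the opposite sign there.

## 3. The elements $b_w$

**3.1.** Let $S'$ be a halving. We lift $b$ to a map with values in $L$. Take $A=\mathbf Z$ and
$$c_s=(1+\delta_s)/2,\qquad\xi_s=\delta_s,\qquad\eta_s=0.$$
The first condition of 2.2(b) holds because $\delta_s=0$ for $s\ne s^*$. The second reads $\delta_s+\delta_t=0$, and holds because $S'$ is a halving. Let $w\mapsto B_w\in L$ be the solution of this type.

**Lemma 3.2.** *For $w\in I$ and $s\in Z(w)\cap D(w)$ we have $\langle B_w,\alpha_s\rangle=\delta_s+\frac12\langle r_w,\alpha_s\rangle$.*

Put
$$\lambda_w=B_w-\theta_w(B_w)-r_w,$$
so that $\theta_w(\lambda_w)=-\lambda_w$. Types add when solutions are added. By 2.2(c), $\lambda$ is therefore the solution of type $(\delta,\delta,\delta)$.

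In $W\ltimes L$ this type corresponds to $g_s=s\cdot\delta_s\check\alpha_s$, $h_s=g_{s^*}$ and $f_s=g_s$. The section $w\mapsto g(w)$ of 1.2(b), restricted to $I$, is coherent of this type. By uniqueness, $g(w)=w\cdot\lambda_w$ for $w\in I$. The equality $g(w)=g(ws)g_s$ now gives
$$\lambda_w=s(\lambda_{ws})+\delta_s\check\alpha_s.$$

By 2.1(a) for $ws$, we have $\langle\lambda_{ws},\alpha_s\rangle=0$. Hence $\langle\lambda_w,\alpha_s\rangle=2\delta_s$. By 2.1(a) for $w$, we also have
$$\langle\lambda_w,\alpha_s\rangle=2\langle B_w,\alpha_s\rangle-\langle r_w,\alpha_s\rangle.$$
The two expressions together give the result. ∎

**3.3. Proof of Theorem 0.5.** Modulo $2$, condition 0.5(ii) is symmetric in $w$ and $s^*ws$. So (i)–(iii) say that $b$ is a solution over $A=\mathbf Z/2$ with $\xi=e$, $\eta=0$ and $c$ the indicator function of $S'$. By 2.2(b), such a solution is unique. It exists exactly when $c_s+c_t=1$ for all $s,t\in S^*$ with $m_{st}=3$, that is, when $S'$ is a halving. In that case $b_w$ is the image of $B_w$, since $\delta_s\equiv e_s\pmod 2$.

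For $s\in Z(w)\cap D(w)$, 3.2 and 0.4(iv) give
$$\langle B_w,\alpha_s\rangle\equiv e_s+(w:s)\pmod2.$$
Neither side changes modulo $2$ when $w$ is replaced by $ws$. This proves (iv).

Let $J$ be as in 1.4(b). Induction on length, using 2.2(i)–(iii) with $\eta=0$, shows that $B_x\in L_J$ for all $x\in I\cap W_J$. Also $r_{w_J}\in L_J$. Lemma 3.2 applies to $w_J$ and every $s\in J$, and the Cartan matrix of $J$ is invertible. Therefore
$$B_{w_J}=\mu_J+\tfrac12r_{w_J}.$$
Applying (ii) successively for $s_1,\dots,s_k$ gives (v). ∎

**3.4.** As an example, let $*=1$ and let $W$ be of type $E_7$ or $E_8$, numbered as in [B]. By 2.6, the numbers $\frac12\langle r_{w_S},\alpha_s\rangle$ equal $\pm1$ and alternate along the diagram, as do the $\delta_s$. Thus $\mu_S=\pm\frac12r_{w_S}$, and $B_{w_S}$ is $0$ or $r_{w_S}$.

Using the values of $r_{w_S}$ in [L1, 1.2], we find that $b_{w_S}=0$ in type $E_8$ for both halvings. In type $E_7$, we have $b_{w_S}=0$ if the branch node is in $S'$, and $b_{w_S}=\check\alpha_2+\check\alpha_5+\check\alpha_7$ otherwise.

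**3.5. Proof of Theorem 0.7.** The map $\phi'$ reverses products, sends $N_s$ into $N_{s^*}$, and preserves $\kappa^{-1}(w)$ for $w\in I$. Applying it to 0.1(ii) gives
$$\phi'(n_{s^*ws})=\phi'(g_s)\,\phi'(n_w)\,\phi'(h_s).$$
For $s\in Z(w)$, applying it to 0.1(iii) and using 1.2(a) gives
$$\phi'(n_{ws})\in N_{s^*}\phi'(n_w)=\phi'(n_w)N_s.$$
So $(\phi'(n_w))$ is coherent of type $(\phi'f,\phi'h,\phi'g)$. The rest of (a) follows from the uniqueness in 0.2.

By 0.4, 0.5 and 2.2(a), the family $(n_{w,c})$ is coherent with
$$h_s=\dot s^*,\qquad g_s=\dot s\,\check\alpha_s((-1)^{e_s}),\qquad f_s=\dot s\,\check\alpha_s(-\delta_sc).$$
The definition of $\phi$ shows that $\phi'(h_s)=g_s$ and $\phi'(g_s)=h_s$. For $s\in S^*$ and $a\in\mathbf k^*$ we have
$$\phi'(\dot s\,\check\alpha_s(a))=\dot s\,\check\alpha_s(-\phi(a)).$$
By (a), the families $(\phi'(n_{w,c}))$ and $(n_{w,-\phi(c)})$ are coherent of the same type. They are therefore equal, which proves (b).

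Under the hypothesis of (c), part (b) with $c=1$ gives
$$\phi(n_{w,1})^{-1}=n_{w,-1}=n_{w,1}\,r_w(-1).$$
Since $r_w(-1)^2=1$, this is (c). ∎

**3.6.** We can now list all types that are fixed by $\phi'$ and admit a coherent lifting. Write $f_s=\dot s\,\check\alpha_s(c_s)$ and $g_s=\dot s\,\check\alpha_s(\xi_s)$ with $c_s,\xi_s\in\mathbf k^*$, and put $h_s=\phi'(g_s)$. In the notation of 2.2, this means $\eta_s=(-1)^{e_s}\phi(\xi_s)$.

The type is fixed by $\phi'$ exactly when
$$\phi(c_s)=-c_s\quad(s\in S^*),\qquad\phi^2(\xi_s)=\xi_s\quad(s\in S).$$
By 2.2(b), a coherent lifting then exists if and only if
$$\xi_{s^*}=\phi(\xi_s)\quad(m_{ss^*}=2),\qquad c_t\xi_s=-c_s\phi(\xi_t)\quad(s,t\in S^*,\ m_{st}=3).$$
Every such lifting satisfies $\phi(n_w)=n_w^{-1}$ for all $w\in I$.

For $*=1$, the choice $\xi_s=-1$ forces $c_t=-c_s$ along simple edges. This is where halvings come from, and it gives the lifts of [L1]. The choice $\xi_s=c_s$ imposes no further condition. It gives $n_w=g(w)$, which is the lifting of [A].

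Finally, the proof of 0.7(a) used only that $\phi$ is an endomorphism of $N$ which induces $*$ on $W$ and sends $N_s$ into $N_{s^*}$. Hence 0.2 and 0.7(a) also hold for the Suzuki and Ree groups, where $*$ does not preserve the Cartan matrix.
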